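\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Cl}{C\!\ell}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
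\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tp}{\mathrm{top}}

\begin{document}
\title[Two-step Lie algebras with irreducible center]{Tanaka structures modeled on two-step\\ Lie algebras with irreducible center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tanaka prolongation, extended Poincar\'e algebra, Pfaffian, fat distribution}
\subjclass[2020]{17B70, 58A30, 53C30}

\begin{abstract}
Let $\m=\m_{-2}+\m_{-1}=V+W$ be a real or complex fundamental graded Lie algebra with $\dim V\geq3$. Suppose that the Pfaffian of the bracket is not identically zero and that the derivations of degree zero act irreducibly on $V$. We prove that the Tanaka prolongation of $\m$ either vanishes in positive degrees or is simple, and we list the simple ones. Neither hypothesis can be omitted. We deduce the prolongations of all nondegenerate extended Poincar\'e algebras, admissible or not, and determine all fat algebras with $\dim V\geq3$ and nonzero first prolongation. For an arbitrary $\so(V)$-module $W$ and an equivariant bracket of finite type, we classify the complex algebras having a symmetry of positive degree that does not commute with $V$.
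\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a real or complex vector space of dimension $n\geq 3$ with a nondegenerate symmetric bilinear form, and let $W$ be a finite dimensional $\so(V)$-module. An equivariant skew-symmetric map $W\times W\to V$ defines a graded Lie algebra
\[
\m=\m_{-2}+\m_{-1}=V+W .
\]
If $W$ consists of spinors, $\m+\so(V)$ is an \emph{extended Poincar\'e algebra} in the sense of \cite{AC}. The symmetry algebra of a distribution with Levi form $\m$ has dimension at most that of the maximal transitive prolongation $\g=\sum_p\g_p$ of $\m$, with equality for the flat model \cite{T}.

In \cite{AS}, Altomani and Santi studied the \emph{extended translation algebras}. For these, $W$ is a sum of $N$ irreducible Clifford modules and the bracket comes from Clifford multiplication and an admissible bilinear form. For $N=1$ they showed that either $\g_1=0$ or $\g$ is simple, and for every $N$ they listed the simple prolongations. The alternative for $N>1$ is left open in the preprint version \cite[Remark 2.8]{AS}. Yatsui \cite{Ya} attributes the classification of all nontrivial prolongations of these algebras to the published version, and we regard that case as known. The same alternative holds for algebras of H-type \cite{KS1} and of pseudo H-type \cite{Ya}; see also \cite{FGMMV}, and \cite{AS2} for superalgebras.

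All of these results rest on the Clifford relations. Other work on prolongations assumes that $\g_0$ is irreducible on $\g_{-1}$ \cite{KN,Kr}, or that it is reductive \cite{MMN}. We make no assumption on $W$ as a $\g_0$-module, and replace the Clifford relations by the following open condition.

\begin{definition}
For $\lambda\in V^*$, let $\omega_\lambda(x,y)=\lambda([x,y])$, where $x,y\in W$. The algebra $\m$ is \emph{regular} if the Pfaffian $\Pf(\lambda)$ of $\omega_\lambda$ is not identically zero.
\end{definition}

This is the condition of Moore and Wolf \cite{MW} for the group of $\m$ to have square integrable representations modulo $\exp V$. It does not involve a bilinear form on $V$.

\medskip
Our main result (Theorems \ref{dich}, \ref{simpleC} and \ref{simpleR}) is the following.

\smallskip
\noindent\emph{Let $\m=V+W$ be a regular fundamental graded Lie algebra, real or complex, with $\dim V\geq3$ and with $\g_0$ irreducible on $V$. Then either $\g_p=0$ for all $p\geq1$, or $\g$ is simple. The second case occurs exactly for the three series and four exceptional algebras of Table \ref{tab1}, their real forms, and their underlying real algebras.}

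\smallskip
It follows from a criterion for the semisimplicity of $\g$ (Theorem \ref{crit}), whose proof uses no classification. If either regularity or irreducibility is dropped, $\g$ can be finite dimensional with nonzero components of arbitrarily high degree.

The theorem covers all nondegenerate extended Poincar\'e algebras, with any chirality and any equivariant bracket. The orthogonal algebras, $\mathrm E_7$ and $\mathrm E_8$ then join the list of \cite{AS} (Theorem \ref{spin}). It also applies to the symbols of fat distributions. Kaplan and Subils \cite{KS1,KS2} showed that an H-type algebra has $\g_1\neq0$ only if it comes from a division algebra. For $\dim V\geq 3$ we remove the H-type hypothesis (Theorem \ref{fat}).

Finally we drop regularity and allow any $\so(V)$-module $W$. Over $\C$ and in finite type, we find all $\m$ with $[\g_1,V]\neq0$ (Theorem \ref{any}). In the remaining cases, the positive part of $\g$ is the classical Cartan prolongation of the algebra of derivations that vanish on $V$.

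\medskip
Section \ref{sec2} proves the alternative, and Section \ref{sec3} lists the simple prolongations and treats fat algebras. Section \ref{sec4} shows what happens without the hypotheses. Section \ref{sec5} contains the classification for arbitrary $W$.

\section{The Tanaka prolongation.}\label{sec2}
Let $\K=\R$ or $\C$. From now on $\m=V+W$ is a finite dimensional graded Lie algebra over $\K$ with $\m_{-1}=W$ and $\m_{-2}=V=[W,W]\neq0$. No bilinear form on $V$ is assumed unless stated. We call $\m$ \emph{nondegenerate} if its center is $V$.

The prolongation $\g$ is the largest graded Lie algebra with negative part $\m$ that is \emph{transitive}: no nonzero element of degree $\geq0$ commutes with $W$. The subalgebra $\g_0$ consists of the derivations of $\m$ of degree zero, and it contains the grading element $E$. We say that $\m$ is of \emph{finite type} if $\dim\g<\infty$, and we put
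\[
\h_p=\{D\in\g_p\mid [D,V]=0\}\qquad(p\geq0).
\]
We use the following known facts.
\begin{enumerate}
\item[(F1)] A graded Lie algebra with negative part $\m$ has a graded homomorphism to $\g$ that is the identity on $\m$. Graded automorphisms of $\m$ extend to $\g$. The space $\h_p$ is the $p$-th Cartan prolongation of $\h_0\subset\gl(W)$ \cite{T}.
\item[(F2)] $\m$ is of finite type if and only if there is no nonzero $x\in W^\C$ with $\dim[x,W^\C]\leq1$ \cite[Theorem 1]{DR}.
\item[(F3)] Prolongation commutes with complexification. For nondegenerate $\m$ it also commutes with restriction of scalars from $\C$ to $\R$ \cite[Lemmas 3.4 and 4.3]{AS}.
\end{enumerate}
Ideals of $\g$ are graded, since $E\in\g$. If $\m$ is of finite type, it is nondegenerate by (F2). Transitivity then shows that every nonzero ideal of $\g$ meets $V$ nontrivially.

\subsection{Regular algebras}
Let $\m$ be regular. Fix $\lambda$ with $\Pf(\lambda)\neq0$ and define operators $A_\mu$ on $W$ by
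\[
\omega_\mu(x,y)=\omega_\lambda(A_\mu x,y)\qquad(\mu\in V^*).
\]
They are self-adjoint for $\omega_\lambda$, and
\begin{equation}\label{h0}
\h_0=\{D\in\fsp(W,\omega_\lambda)\mid DA_\mu=A_\mu D\text{ for all }\mu\}.
\end{equation}
They make $W$ a module over the tensor algebra $\mathcal A$ of $V^*$. On the dual of an $\mathcal A$-module we let $\mu$ act by the transposed operator. The dual of a semisimple module is semisimple.

\begin{lemma}\label{blocks}
Let $W=W_1\oplus W_2\oplus W_3$ with $[W_1,W_1]=[W_2,W_2]=0$ and $[W_1+W_2,W_3]=0$. Then each $W_i$ is an $\mathcal A$-submodule, and $\omega_\lambda$ gives an isomorphism of $\mathcal A$-modules $W_2\simeq W_1^*$.
\end{lemma}
\begin{proof}
The form $\omega_\lambda$ pairs $W_1$ and $W_2$ perfectly and is nondegenerate on $W_3$. Thus $W_1$ is the orthogonal of $W_1+W_3$. Since $\omega_\lambda(A_\mu W_1,W_1+W_3)=\omega_\mu(W_1,W_1+W_3)=0$, we get $A_\mu W_1\subset W_1$. The same argument applies to $W_2$ and $W_3$. The pairing respects the module structures because $A_\mu$ is self-adjoint.
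\end{proof}

The use of common eigenvectors in the next proof goes back to \cite{GKMV}.

\begin{lemma}\label{finite}
Let $\m$ be regular.
\begin{enumerate}
\item If $\m$ is of finite type, then $\h_p=0$ for all $p\geq1$.
\item If $V^\C$ has no $\g_0$-invariant line, then $\m$ is of finite type.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $\K=\C$.

(1) Suppose $0\neq D\in\h_1$. Then $[D,W]\subset\h_0$, and $\tau(x,y)=[[D,x],y]$ is a nonzero symmetric map $W\times W\to W$. By \eqref{h0} and symmetry, $A_\mu\tau(x,y)=\tau(x,A_\mu y)=\tau(A_\mu x,y)$. Therefore
\[
A_\mu A_\nu\tau(x,y)=\tau(A_\nu x,A_\mu y)=A_\nu A_\mu\tau(x,y).
\]
The values of $\tau$ thus span a nonzero submodule on which the $A_\mu$ commute. A common eigenvector $x$ satisfies $A_\mu x=\mu(v)x$ for some $v\in V$ and all $\mu$. This means that $[x,y]=\omega_\lambda(x,y)v$ for all $y$, contradicting (F2). So $\h_1=0$. Since $[\h_p,W]\subset\h_{p-1}$, all $\h_p$ with $p\geq1$ vanish.

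(2) If $x\neq0$ and $[x,W]=\C v$, then $\Pf$ vanishes on the hyperplane $v^\perp\subset V^*$. The identity component of the group of graded automorphisms of $\m$ preserves each irreducible component of the hypersurface $\Pf=0$. Hence $\C v$ is $\g_0$-invariant. Now apply (F2).
\end{proof}

Suppose that $V$ has a nondegenerate symmetric form and $\dim V\geq3$. We say that $\m$ is of \emph{spinor type} if its bracket is $\so(V)$-equivariant and $W^\C$ is a sum of spin or half-spin modules.

\begin{lemma}\label{spinreg}
A nondegenerate algebra of spinor type is regular, and its $\g_0$ is the direct sum of ideals $\so(V)\oplus\K E\oplus\h_0$.
\end{lemma}
\begin{proof}
Take $\K=\C$ and identify $V^*$ with $V$. The space $W$ is a module over the even Clifford algebra $\Cl^0$, and $\Cl(V)\otimes_{\Cl^0}W=W\oplus W'$. The kernel of Clifford multiplication $V\otimes W\to W'$ is a sum of Cartan products of $V$ with spin modules, so it contains no spin module. Consequently $\omega_v(x,\cdot)=\gamma(v\cdot x)$ for an equivariant map $\gamma\colon W'\to W^*$, whose kernel is a $\Cl^0$-submodule.

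Let $u$ be non-isotropic. If $\gamma(u\cdot x)=0$, then $\gamma(v\cdot x)=\gamma(vu^{-1}\cdot u\cdot x)=0$ for all $v$, and so $x=0$. Hence $\omega_u$ is nondegenerate. With $\lambda=u$, the operators $A_v=u^{-1}v$ generate the action of $\Cl^0$, so $[\h_0,\so(V)]=0$ by \eqref{h0}. Finally, the $\so(V)$-invariant polynomial $\Pf$ is a multiple of a power of the quadratic form. Thus $\g_0$ acts on $V$ by conformal transformations.
\end{proof}

\subsection{The structure of $\g$ in the absence of simple ideals}
This subsection does not use regularity. It relies on graded Levi decompositions, as in \cite{MN,MMN}.

\begin{proposition}\label{levi}
Let $\m$ be of finite type and let $V$ be a completely reducible $\g_0$-module. Suppose that $\g$ has no simple ideal. Let $\n$ be the largest nilpotent ideal of $\g$ and $\fa$ the ideal generated by $V$. Then there are a graded semisimple subalgebra $\fl=\fl_{-1}+\fl_0+\fl_1$, generated by $\fl_{\pm1}$ and possibly zero, and a graded $\fl$-submodule $\fb\subset\n$, such that:
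\begin{enumerate}
\item $\n=\fa\oplus\fb$, $[\n,\fa]=0$, and $\n_p\subset\h_p$ for $p\geq0$;
\item $\g_p=\fl_p\oplus\n_p$ for $p\neq0$;
\item $V$ generates $\fa$ under the action of $\fl_1$, and $\fa_{-1}=[\g_1,V]$;
\item $W=\fl_{-1}\oplus\fa_{-1}\oplus\fb_{-1}$, and
\[
[\fl_{-1},\fl_{-1}]=[\fa_{-1},\fa_{-1}]=[\fl_{-1}+\fa_{-1},\fb_{-1}]=0 .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $U\subset V$ be an irreducible submodule. By the Poincar\'e--Birkhoff--Witt theorem, the ideal $\mathfrak i$ generated by $U$ is obtained from $U$ by applying elements of positive degree. So $\mathfrak i\cap V=U$. As every nonzero ideal meets $V$, the ideal $\mathfrak i$ is minimal. It is not simple, so it is abelian and lies in $\n$. The ideal $[\n,\mathfrak i]$ is properly contained in $\mathfrak i$ and hence is zero. Summing over $U$ gives $\fa\subset\n$ and $[\n,\fa]=0$. In particular $\n_p\subset\h_p$ for $p\geq0$.

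A completely reducible group of automorphisms preserves some Levi subalgebra \cite{Mo}. Applying this to $\exp(\K\ad E)$, we get a graded Levi subalgebra $\fs$. Since $V\subset\n$, we have $\fs_{-2}=0$, and so $\fs=\fs_{-1}+\fs_0+\fs_1$. Let $\fl$ be the sum of the simple ideals of $\fs$ not contained in $\fs_0$. The bracket of $E$ with the radical lies in $\n$, which gives (2) and then (3).

Let $E_\fl\in\fl_0$ be the grading element of $\fl$. The operator $\ad(E-E_\fl)$ is diagonalizable and commutes with $\fl$. Hence graded $\fl$-submodules of $\g$ have graded invariant complements, and they are sums of irreducible graded modules. Let $\fb$ be such a complement of $\fa$ in $\n$. Then (4) follows from $\fl_{-2}=\fb_{-2}=0$ and $[\n,\fa]=0$.
\end{proof}

\subsection{The structure of $\g$ in the regular case}
The proof below constructs an automorphism that generalizes the one given by Clifford multiplication in \cite[Proposition 2.6]{AS}. Step 1 uses two classical devices. One is the logarithmic gradient of a relative invariant \cite{SK}. The other is the passage from inversion to the triple product in Jordan theory.

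\begin{theorem}\label{crit}
Let $\m$ be regular and of finite type. Then $\g$ is semisimple if and only if
\begin{enumerate}
\item[(a)] $V$ is a completely reducible $\g_0$-module, and
\item[(b)] no nonzero element of $V$ commutes with $\g_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\g$ is semisimple, then $\g_0$ is reductive in $\g$, which gives (a). Also $\g_{\pm1}$ generate $\g$, which gives (b).

Assume (a) and (b). By (F3) we may take $\K=\R$; in the complex case, real $\g_0$-submodules of $V$ are complex because $iE\in\g_0$. Write $\g=\g'\oplus\g''$, where $\g'$ is the sum of the simple ideals and $\g''$ is its centralizer. Suppose $\g''\neq0$. Its negative part is regular, has prolongation $\g''$ by the maximality of $\g$, and satisfies (a) and (b). It is therefore enough to reach a contradiction when $\g$ has no simple ideal.

We use the notation of Proposition \ref{levi}. Lemma \ref{finite} gives $\n_p=0$ for $p\geq1$. So $\g_1=\fl_1$, and $\fl\neq0$ by (b). By Lemma \ref{blocks}, the spaces $\fl_{-1}$, $\fa_{-1}$, $\fb_{-1}$ are $\mathcal A$-modules, with $\fa_{-1}\simeq\fl_{-1}^*$.

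\smallskip
\emph{Step 1: an inversion formula.}
Choose a Cartan involution $\theta$ of $\fl$ that reverses the gradation, and put $X^t=-\theta X$. Every finite dimensional $\fl$-module has a positive definite scalar product for which $X^t$ is the adjoint of $X$. Choose one on each summand of a decomposition of $\fa$ into irreducible graded modules. The spaces $\fa_p$ are then mutually orthogonal, and we identify $V^*$ with $V$. For $u\in V$ define
\[
J_u\colon\fl_{-1}\to\fa_{-1},\qquad J_uX=[X^t,u].
\]
Then
\begin{equation}\label{J}
\langle[X,y],u\rangle=\langle y,J_uX\rangle\qquad(X\in\fl_{-1},\ y\in\fa_{-1}).
\end{equation}
By regularity, the open set $\Omega$ of those $u$ for which $J_u$ is invertible is not empty. For $u\in\Omega$, let $e(u)\in V$ be the gradient of $\log|\det J_u|$, the determinant being taken in fixed bases. Thus $\langle e(u),v\rangle=\tr(J_u^{-1}J_v)$.

For $Z\in\fl_0$ we have $J_{[Z,u]}=\ad Z\circ J_u+J_u\circ\ad Z^t$. Hence
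\[
\langle e(u),[Z,u]\rangle=\tr(\ad Z|_{\fa_{-1}})+\tr(\ad Z^t|_{\fl_{-1}}),
\]
which does not depend on $u$. Take $Z=[Y,X^t]$ with $X,Y\in\fl_{-1}$. Then $[Z,u]=[Y,J_uX]$, and \eqref{J} shows that the bilinear form
\[
\kappa(X,Y)=\langle J_uX,J_{e(u)}Y\rangle
\]
is independent of $u\in\Omega$.

Let $u_0$ maximize $|\det J_u|$ on the unit sphere of $V$. There the gradient is radial, so $e(u_0)=d\,u_0$ with $d=\dim\fl_{-1}>0$. Evaluating $\kappa$ at $u_0$ shows that $\kappa$ is symmetric and positive definite. We take it as the scalar product on $\fl_{-1}$ and denote transposes by ${}^T$. Then $J_u^TJ_{e(u)}=\mathrm{Id}$ for all $u\in\Omega$. So the vector space $\mathcal J=\{J_u\mid u\in V\}$ satisfies
\begin{equation}\label{inv}
J\in\mathcal J\text{ invertible}\quad\Longrightarrow\quad J^{-T}:=(J^T)^{-1}\in\mathcal J .
\end{equation}
For $J,K\in\mathcal J$ with $J$ invertible, the curve $(J^{-T}+sK)^{-T}$ lies in $\mathcal J$ for small $s$. Its derivative at $s=0$ gives
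\begin{equation}\label{triple}
JK^TJ\in\mathcal J .
\end{equation}

\smallskip
\emph{Step 2: the $\mathcal A$-modules $\fl_{-1}$ and $\fa_{-1}$ are semisimple.}
By \eqref{J}, $A_\mu$ acts on $\fl_{-1}$ as $J_\lambda^{-1}J_\mu$. Let $L\subset\fl_{-1}$ be a submodule and put $L'=J_\lambda L$. Every invertible $J\in\mathcal J$ maps $L$ onto $L'$, so $J^{-T}$ maps $L^\perp$ onto $L'^\perp$. By \eqref{inv}, the maps $J^{-T}$ are all the invertible elements of $\mathcal J$, and these span $\mathcal J$. Hence $J_\mu L^\perp\subset L'^\perp=J_\lambda L^\perp$ for all $\mu$. So $L^\perp$ is a submodule complementary to $L$. Thus $\fl_{-1}$ is semisimple, and so is its dual $\fa_{-1}$.

\smallskip
\emph{Step 3: $\fb_{-1}=0$.}
Let $F\colon\fa_{-1}\to\fb_{-1}$ be a map of $\mathcal A$-modules. Extend it by zero on $\fl_{-1}+\fb_{-1}$, and let $F^*$ be its adjoint for $\omega_\lambda$. By \eqref{h0}, $F-F^*\in\h_0$. Since $[\fa_{-1},\fb_{-1}]=0$, the map $F^*$ vanishes on $\fa_{-1}$. But $\h_0$ preserves the ideal $\fa$, so $F=0$. Together with Step 2, this gives:
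\begin{equation}\label{nohom}
\text{no simple submodule of }\fb_{-1}\text{ is a constituent of }\fa_{-1}.
\end{equation}

The $\fl$-module $\fb=\fb_{-1}+\fb_0$ is a sum of irreducible graded modules. Hence $\fb_{-1}=B\oplus C$, where $B=[\fb_0,\fl_{-1}]$ and $C$ is the centralizer of $\fl$ in $\fb_{-1}$. The space $[C,C]\subset V$ commutes with $\fl_1=\g_1$, so $[C,C]=0$ by (b).

The elements of $\fb_0\subset\h_0$ act by maps of $\mathcal A$-modules. So $B$ is a sum of quotients of $\fl_{-1}$. It is therefore a semisimple submodule, and every constituent of $B^*$ occurs in $\fa_{-1}$. By \eqref{nohom}, the map $B\to B^*$ given by $\omega_\lambda$ is zero. Since $B$ is stable under the $A_\mu$, it follows that $[B,B]=0$.

Now apply Lemma \ref{blocks} to $W=B\oplus C\oplus(\fl_{-1}+\fa_{-1})$. It shows that $C$ is a submodule isomorphic to $B^*$. By \eqref{nohom} again, $C=0$, and hence $B=0$.

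\smallskip
\emph{Step 4: an automorphism that moves $\fa_{-1}$.}
We now have $W=\fl_{-1}\oplus\fa_{-1}$ and $V=[\fl_{-1},\fa_{-1}]$, so $u\mapsto J_u$ is injective. Fix an invertible $J\in\mathcal J$. By \eqref{triple} there is $Q\in\mathrm{GL}(V)$ with $J_{Qv}=JJ_v^TJ$ for all $v$. For $X\in\fl_{-1}$ and $y\in\fa_{-1}$, \eqref{J} gives
\[
\langle[J^Ty,JX],v\rangle=\langle JX,J_vJ^Ty\rangle=\langle J_{Qv}X,y\rangle=\langle[X,y],Qv\rangle .
\]
Therefore
\[
\psi(X)=JX,\qquad\psi(y)=J^Ty,\qquad\psi(v)=-Q^Tv
\]
defines a graded automorphism of $\m$ that exchanges $\fl_{-1}$ and $\fa_{-1}$. Its extension to $\g$ must preserve $[g,V]$-spans over $g\in\g_1$, that is, the space $[\g_1,V]=\fa_{-1}$. Since $\fl_{-1}\neq0$, this is a contradiction.
\end{proof}

\begin{theorem}\label{dich}
Let $\m=V+W$ be regular, with $\dim V\geq3$ and with $\g_0$ irreducible on $V$. Then $\m$ is of finite type, and either $\g_p=0$ for all $p\geq1$, or $\g$ is simple.
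\end{theorem}
\begin{proof}
The irreducible summands of $V^\C$ have dimension at least $2$. By Lemma \ref{finite}, $\m$ is of finite type and $\h_1=0$. If $\g_1=0$, transitivity gives $\g_p=0$ for all $p\geq1$.

Otherwise the centralizer of $\g_1$ in $V$ is a proper $\g_0$-submodule, hence zero. By Theorem \ref{crit}, $\g$ is semisimple. Every nonzero ideal contains $V$, so $\g$ is simple.
\end{proof}

\section{Classification of simple prolongations.}\label{sec3}
We describe gradations by crossed simple roots as in \cite{CS}, in Bourbaki's numbering. The algebra $\fsp(2r)$ acts on $\C^{2r}$, and $\mathbb S$, $\mathbb S^\pm$ denote the complex spin and half-spin modules of $\so(V)$.

\subsection{The complex case}
\begin{theorem}\label{simpleC}
Let $\m$ be as in Theorem \ref{dich}, with $\K=\C$. Then $\g_1\neq0$ if and only if $\m$ is the negative part of one of the algebras in Table \ref{tab1}. In that case $\g$ is that algebra.
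\end{theorem}

\begin{table}[ht]
\begin{tabular}{|l|c|c|c|}
\hline
$\g$ & crossed roots & $V$ & $W$\\
\hline\hline
$\fsl(2r+k)$, $r\geq2$ & $\alpha_r,\alpha_{r+k}$ & $M_{r\times r}$ & $M_{r\times k}\oplus M_{k\times r}$\\
$\fsp(2r+2k)$, $r\geq2$ & $\alpha_r$ & $S^2\C^r$ & $\C^r\otimes\C^{2k}$\\
$\so(2r+k)$, $r\geq4$ even & $\alpha_r$ (and $\alpha_{r+1}$ if $k=2$) & $\Lambda^2\C^r$ & $\C^r\otimes\C^k$\\
$\mathrm F_4$ & $\alpha_4$ & $\C^7$ & $\mathbb S$\\
$\mathrm E_6$ & $\alpha_1,\alpha_6$ & $\C^8$ & $\mathbb S^+\oplus\mathbb S^-$\\
$\mathrm E_7$ & $\alpha_6$ & $\C^{10}$ & $\mathbb S^+\otimes\C^2$\\
$\mathrm E_8$ & $\alpha_1$ & $\C^{14}$ & $\mathbb S^+$\\
\hline
\end{tabular}
\medskip
\caption{Regular algebras with simple prolongation ($k\geq1$).}\label{tab1}
\end{table}

\begin{proof}
A fundamental gradation of a simple algebra has depth $2$ when the coefficients of the crossed roots in the highest root add up to $2$. Those with $\dim V>1$ are as follows.
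\begin{itemize}
\item $\fsl(r+k+r')$, with $V=M_{r\times r'}$ and $W=M_{r\times k}\oplus M_{k\times r'}$. The bracket is the matrix product, and $\m$ is regular exactly when $r=r'$.
\item $\fsp(2r+2k)$ and $\so(2r+k)$, with $V$ and $W$ as in the table. Here $\omega_\lambda$ is the tensor product of $\lambda$ with a nondegenerate form. The first is always regular, and the second is regular exactly when $r$ is even.
\item $(\mathrm D_{n+1};\alpha_1,\alpha_{n+1})$, $(\mathrm E_6;\alpha_3)$ and $(\mathrm E_7;\alpha_2)$, up to diagram automorphisms. Here $\g_0$ acts on $V$ as $\gl(V)$, which has no nonconstant relative invariant. These are not regular.
\item The four exceptional rows of the table. They are of spinor type, and so regular by Lemma \ref{spinreg}.
\end{itemize}
With Theorem \ref{dich}, this proves necessity.

Conversely, let $\fs$ be in the table and $\m=\fs_{-2}+\fs_{-1}$. Then $\fs\subset\g$, and $\g$ is simple by Theorem \ref{dich}. For $p>0$ we have $\dim\g_p=\dim\g_{-p}=\dim\fs_p$, and $\g_0=[\g_1,\g_{-1}]$. So $\g=\fs$.
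\end{proof}

\subsection{The real case}
\begin{theorem}\label{simpleR}
Let $\m$ be as in Theorem \ref{dich}, with $\K=\R$. Then $\g_1\neq0$ if and only if $\m$ is a real form of the negative part of an algebra in Table \ref{tab1}, or is such a negative part regarded as a real algebra.
\end{theorem}
\begin{proof}
If $\g_1\neq0$, then $\g$ is simple. It is either a real form of a complex simple graded algebra, or a complex simple graded algebra regarded as real. In both cases that complex algebra has a regular negative part with center of dimension greater than $1$, so it occurs in Table \ref{tab1}. The converse follows from (F3).
\end{proof}

A real algebra $\m$ is \emph{fat}, or non-singular, if $[x,W]=V$ for all nonzero $x\in W$. Equivalently, $\Pf$ has no zero on $V^*\setminus\{0\}$. The next theorem assumes nothing about the derivations of $\m$.

\begin{theorem}\label{fat}
Let $\m$ be fat, with $\dim V\geq3$. Then $\g_p=0$ for all $p\geq1$, unless $\m$ is one of the quaternionic or octonionic algebras
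\[
\operatorname{Im}\HH+\HH^{a,b},\qquad \HH+\HH^{2k},\qquad\operatorname{Im}\mathbb O+\mathbb O,\qquad\mathbb O+\mathbb O^2
\]
of \cite{KS1}. Their prolongations are $\fsp(a+1,b+1)$, $\fsl(k+2,\HH)$, $\mathrm{F\,II}$ and $\mathrm{E\,IV}$.
\end{theorem}
\begin{proof}
Every complex hyperplane of $(V^\C)^*$ contains a nonzero real point. So $\Pf$ vanishes on no such hyperplane, and $\m$ is of finite type by the argument of Lemma \ref{finite}(2). The group of linear maps preserving $|\Pf|$ is compact, so $\g_0$ acts completely reducibly on $V$ (compare \cite{KT}).

Suppose $\g_1\neq0$. As $\h_1=0$, there are $D\in\g_1$ and a vector $v$ in an irreducible submodule $U\subset V$ with $[D,v]\neq0$. Then
\[
V=[[D,v],W]=[[D,W],v]\subset U .
\]
So $V$ is irreducible, and $\g$ is simple by Theorem \ref{dich}. By \cite[Theorem 1]{KS2}, the non-singular nilradicals of parabolic subalgebras of real simple Lie algebras are the real and complex Heisenberg algebras and the four types above. They occur in the simple algebras stated. The Heisenberg algebras have $\dim V\leq2$.
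\end{proof}

\section{The non-regular and the reducible cases.}\label{sec4}
In this section $\K=\C$. Let $\fl=\fl_{-1}+\fl_0+\fl_1$ be a semisimple graded Lie algebra generated by $\fl_{\pm1}$. For an $\fl$-module $U$, put $U^\tp=\{u\in U\mid\fl_{-1}u=0\}$.

Given $\fl$-modules $\fa$ and $\fb$, grade them by placing $\fa^\tp$ in degree $-2$ and $\fb^\tp$ in degree $-1$. A graded equivariant map $\beta\colon\Lambda^2\fb\to\fa$ makes $\fb+\fa$ a nilpotent Lie algebra with $\fa$ central. We denote by $\m(\fl,\fa,\fb,\beta)$ the negative part of $\fl\ltimes(\fb+\fa)$. Thus
\[
V=\fa^\tp,\qquad W=\fl_{-1}\oplus\fl_1\fa^\tp\oplus\fb^\tp .
\]
For $\fb=0$, such algebras arise from differential equations of finite type \cite{YY}.

\begin{theorem}\label{general}
Let $\m$ be of finite type, with $\g_0$ irreducible on $V$. Then one of the following holds:
\begin{enumerate}
\item $\g_p=\h_p$ for all $p\geq1$;
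\item $\g$ is simple;
\item $\m\simeq\m(\fl,\fa,\fb,\beta)$ with $\fl\neq0$, and $\g_1=\fl_1+\h_1$, $\g_p=\h_p$ for $p\geq2$.
\end{enumerate}
Conversely, if $\m=\m(\fl,\fa,\fb,\beta)$ and $\fl$ acts nontrivially on $\fa$, then $\g_1\neq\h_1$.
\end{theorem}
\begin{proof}
If $\g$ has a simple ideal, that ideal contains $V$. Its centralizer is then zero, and $\g$ is simple. Otherwise Proposition \ref{levi} applies. It gives (1) if $\fl=0$. If $\fl\neq0$, replace $\fb$ by the submodule generated by $\fb_{-1}$, and let $\beta$ be the $\fa$-component of the bracket. This gives (3). The converse follows from (F1), because $\fl_1\fa^\tp\neq0$.
\end{proof}

The two examples below show that both hypotheses of Theorem \ref{dich} are needed.

\begin{example}[Regularity]
Let $\fl=\fsl(n+k)$ with $\fl_{-1}=\operatorname{Hom}(\C^k,\C^n)$, where $k=n-1\geq2$. Take $\fa=\Lambda^{n-1}\C^{n+k}$ and $\fb=0$. Then $V=\Lambda^{n-1}\C^n$, and $\g_0$ acts on it as $\gl(V)$. We have $W=(\C^n)^k\oplus(\Lambda^{n-2}\C^n)^k$, with bracket $[x,y]=\sum_ix_i\wedge y_i$.

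Wedge product with a nonzero vector, or with a nonzero $(n-2)$-vector, has image of dimension at least $2$ in $V$. So $\m$ is of finite type by (F2). The irreducible module $\fa$ embeds in $\g$ by (F1), and $\Lambda^{n-1}\C^k$ has degree $n-3$. Hence $\g_{n-3}\neq0$. For $n\geq6$, the algebra $\g$ is therefore not simple, although $\g_1\neq0$.
\end{example}

\begin{example}[Irreducibility]
Grade $\so(2r+8)$ by $\alpha_r$, with $r\geq2$, and put $P=\C^r$. A half-spin module decomposes as $U=\sum_j\Lambda^jP^*\otimes\mathbb S^\pm$, where $\mathbb S^\pm$ are the half-spin modules of $\so(8)$ and the sign is $(-1)^j$. Place the $j$-th summand in degree $j-2$. The negative part of $\so(2r+8)\ltimes U$ has
\[
V=\Lambda^2P\oplus\mathbb S^+,\qquad W=(P\otimes\C^8)\oplus(P^*\otimes\mathbb S^-).
\]
The second summand of $W$ is abelian and is paired with the first by Clifford multiplication. So $\Pf$ is a nonzero multiple of $q^{4r}$, where $q$ is the invariant quadratic form on $(\mathbb S^+)^*$. Thus $\m$ is regular. It is not a direct sum of two graded ideals, because $q$ is irreducible.

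Multiplication by a nonzero element of $\C^8$ or of $\mathbb S^-$ has rank at least $4$, so $\m$ is of finite type. As before $U\subset\g$, and hence $\g_{r-2}\neq0$. For $r\geq5$, the algebra $\g$ is not semisimple.
\end{example}

\section{The classification for arbitrary $W$.}\label{sec5}
From now on $V$ has a nondegenerate symmetric form, $n=\dim V\geq3$, and the bracket is $\so(V)$-equivariant. For $\m$ of spinor type, write $W^\C=\mathbb S\otimes\C^N$ if $n$ is odd, and $W^\C=\mathbb S^+\otimes\C^{N_+}\oplus\mathbb S^-\otimes\C^{N_-}$ if $n$ is even.

\begin{theorem}\label{spin}
Let $\m$ be a real or complex nondegenerate algebra of spinor type. If $n$ and the multiplicities occur in Table \ref{tab2}, up to exchanging $N_+$ and $N_-$, then $\g$ is simple and is as listed. In all other cases
\[
\g=\m+(\so(V)\oplus\K E\oplus\h_0).
\]
\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{|c|c|c|l|}
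\hline
$n$ & multiplicities & $\g^\C$ & signature of $V$ (up to order) and real $\g$\\
\hline\hline
$3$ & $N=2k$ & $\fsp(2k+4)$ & $(2,1)$: $\fsp(2k+4,\R)$;\ \ $(3,0)$: $\fsp(a+1,b+1)$\\
\hline
$4$ & $(k,k)$ & $\fsl(k+4)$ & $(2,2)$: $\fsl(k+4,\R)$;\ \ $(3,1)$: $\mathfrak{su}(a+2,b+2)$;\\
 & & & $(4,0)$: $\fsl(k/2+2,\HH)$, $k$ even\\
\hline
$6$ & $(k,0)$ & $\so(k+8)$ & $(3,3)$: $\so(a+4,b+4)$;\ \ $(5,1)$: $\so^*(k+8)$, $k$ even\\
\hline
$7$ & $N=1$ & $\mathrm F_4$ & $(4,3)$: F\,I;\ \ $(7,0)$: F\,II\\
\hline
$8$ & $(1,1)$ & $\mathrm E_6$ & $(4,4)$: E\,I;\ $(5,3)$: E\,II;\ $(7,1)$: E\,III;\ $(8,0)$: E\,IV\\
\hline
$10$ & $(2,0)$ & $\mathrm E_7$ & $(5,5)$: E\,V;\ \ $(7,3)$: E\,VI;\ \ $(9,1)$: E\,VII\\
\hline
$14$ & $(1,0)$ & $\mathrm E_8$ & $(7,7)$: E\,VIII;\ \ $(11,3)$: E\,IX\\
\hline
\end{tabular}
\medskip
\caption{Simple prolongations of spinor type ($k\geq1$, $a+b=k$).}\label{tab2}
\end{table}

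\begin{proof}
By (F3) we may first take $\K=\C$. Lemma \ref{spinreg} and Theorem \ref{simpleC} show that either $\g=\m+\g_0$, or $\g$ is in Table \ref{tab1}. In the second case $\g_0$ acts on $V$ as $\co(V)$. This leaves $r=2$ in the first two series, $r=4$ in the third, and the four exceptional rows. By Lemma \ref{spinreg}, $\so(V)$ is the sum of the simple ideals of $\g_0$ that act nontrivially on $V$. So the multiplicities can be read from Table \ref{tab1}.

Conversely, $n$ and the multiplicities determine $\m$. Indeed, each irreducible spin module has an equivariant pairing into $V$ with exactly one such module, and the pairing is unique up to scale. The bracket is thus given by nondegenerate forms of prescribed symmetry on the multiplicity spaces, or by a perfect pairing between them. Over $\C$ these are unique up to isomorphism. A reflection of $V$ exchanges $N_+$ and $N_-$.

The real forms compatible with a gradation are those whose Satake diagram has the crossed nodes white and stable under the arrows \cite{CS}. Deleting the crossed nodes gives the diagram of $\so(V)$ as a summand, and hence the signature. This yields the last column.
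\end{proof}

A Clifford module has $N_+=N_-$. For extended translation algebras we thus recover the known answer: $\g$ is simple exactly when $n=3$, $n=4$, or $(n,\dim W)$ is $(7,8)$ or $(8,16)$.

\medskip
We now allow any module $W$. In Table \ref{tab3}, the standard modules of $\fsl(r+k)$, $\fsp(2r)$ and $\so(2r)$ have top $\C^r$. For these algebras $\fl_{-1}$ is $\operatorname{Hom}(\C^k,\C^r)$, $S^2\C^r$ and $\Lambda^2\C^r$ respectively. In the first row $\fl_{-1}=\C^n$. The symbol $\Lambda^j_0$ denotes primitive forms. Each $\fl^i$ is $\fsl(2+k_i)$ or $\fsp(4)$, with standard module $U^i$, and $k,k_i\geq1$.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & $\fl$ & $\fa$ & allowed summands of $\fb$\\
\hline\hline
$\geq3$ & $\so(n+2)$ & adjoint & spin modules\\
$4$ & $\fl^1$ & $U^1\oplus U^1$ & $U^1$, $\C$\\
$4$ & $\fl^1\oplus\fl^2$ & $U^1\otimes U^2$ & $U^1$, $U^2$\\
$6$ & $\fsp(8)$ & $\Lambda^2_0\C^8$ & $\C^8$\\
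$\geq3$ & $\fsl(n+k)$ & $\Lambda^{n-1}\C^{n+k}$ & $\Lambda^j\C^{n+k}$, $1\leq j\leq n-2$\\
$\geq3$ & $\fsp(2n)$ & $\Lambda^{n-1}_0\C^{2n}$ & $\Lambda^j_0\C^{2n}$, $1\leq j\leq n-2$\\
$\geq5$ & $\so(2n)$ & half-spin, $\dim\fa^\tp=n$ & none\\
\hline
\end{tabular}
\medskip
\caption{The data $(\fl,\fa,\fb)$.}\label{tab3}
\end{table}

\begin{theorem}\label{any}
Let $\K=\C$, let $W$ be any finite dimensional $\so(V)$-module, and suppose that $\m=V+W$ is of finite type. Then $[\g_1,V]\neq0$ if and only if $\m$ is isomorphic to one of the following:
\begin{enumerate}
\item an algebra of spinor type from Table \ref{tab2};
\item the negative part of $(\mathrm D_{n+1};\alpha_1,\alpha_{n+1})$, $(\mathrm E_6;\alpha_3)$, $(\mathrm E_7;\alpha_2)$, or of $\so(6+k)$ graded with $V=\Lambda^2\C^3$;
\item an algebra $\m(\fl,\fa,\fb,\beta)$ with $(\fl,\fa,\fb)$ as in Table \ref{tab3}.
\end{enumerate}
In all other cases $\g_p=\h_p$ for every $p\geq1$.
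\end{theorem}
\begin{proof}
Sufficiency follows from (F1). For necessity, note that $\fsl(V)/\so(V)$ is irreducible. So $\g_0$ acts on $V$ as $\co(V)$ or $\gl(V)$, and Theorem \ref{general} applies.

If $\g$ is simple, we use the list in the proof of Theorem \ref{simpleC}. It leaves (1), (2), and $\fsl(r+k+r')$ with $r=1$ or $r'=1$. The last algebras have negative parts of infinite type, by (F2). It remains to treat $\m=\m(\fl,\fa,\fb,\beta)$, with $\fl\neq0$ and $\fa$ as in Proposition \ref{levi}.

\smallskip
\emph{The module $\fa$.}
The ideal $\fa$ is an irreducible $\g$-module, so the radical acts on it by scalars. Hence $\fa=\fa^1\otimes\dots\otimes\fa^s\otimes M$. Here $\fa^i$ is an irreducible module of the $i$-th simple ideal $\fl^i$ of $\fl$, and $M$ is an irreducible module of the remaining factors of the Levi subalgebra. No $\fa^i$ is trivial, since otherwise $\fl^i_{-1}$ would be central in $\m$.

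Order the roots of $\fl$ so that those of $\fl_{-1}$ are positive, and let $v\in V$ be a highest weight vector. If $\alpha$ is a crossed root, with negative root vector $f_\alpha$, then $[[f_\alpha,v],W]\subset\C v$. By (F2), $[f_\alpha,v]=0$. So the highest weight of $\fa^i$ is nonzero and supported on the uncrossed nodes. In particular $\dim(\fa^i)^\tp\geq2$.

The semisimple part of $\g_0|_V$ is simple, unless it is $\so(4)$. There are therefore two possibilities. Either $n=4$ and $V$ is a tensor product of two factors of dimension $2$, which gives the pairs $(\fl,\fa)$ in the second and third rows. Or $\fl$ is simple, $M=\C$, and $[\fl_0,\fl_0]$ acts on $V$ as $\fsl(V)$ or $\so(V)$. In the latter case, the gradations of depth one give the following pairs, up to isomorphism:
\begin{itemize}
\item $\fl=\so(n+2)$ and $\fa$ is the adjoint module;
\item $\fl=\fsl(r+k)$ or $\fsp(2r)$, and $V=\C^r$, $\Lambda^{r-1}\C^r$ ($r\geq3$), $S^2\C^2$ or $\Lambda^2\C^4$;
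\item $\fl=\so(2r)$, and $V=\C^r$ ($r\geq4$) or $\Lambda^{r-1}\C^r$ ($r\geq5$);
\item $\fl=\so(10)$ with $\fl_{-1}=\C^8$, and $\fa$ is a half-spin module;
\item $\fl=\mathrm E_6$, with $\dim\fa=27$ and $n=10$.
\end{itemize}
In the second item, $V=\C^r$ is excluded by (F2), applied to a rank one matrix in $\fl_{-1}$. Also $\fsp(4)$ with $V=S^2\C^2$ is the case $n=3$ of the first item.

\smallskip
\emph{The module $\fb$.}
By nondegeneracy, each irreducible summand $U$ of $\fb$ has a partner $U'$ with $[U^\tp,U'^\tp]\neq0$. Call the eigenvalue of $-E_\fl$ on the top of an irreducible module its \emph{level}. The level is positive for nontrivial modules, and the levels of $U$ and $U'$ add up to that of $\fa$.

Suppose that $M=\C$ and that $U'$ is trivial. Then $U\simeq\fa$, and every partner of $U$ is trivial. The highest weight vector $x\in U^\tp$ then satisfies $[x,W]\subset\C v$, contradicting (F2). So for $M=\C$ both $U$ and $U'$ are nontrivial.

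Consider a simple ideal $\fsl(r+k)$ or $\fsp(2r)$ of $\fl$. Write its highest weights on $\fa$, $U$, $U'$ as partitions $\Lambda$, $\nu$, $\nu'$. In type A we normalize them to have fewer than $r+k$ rows. We claim that $\nu$ and $\nu'$ have at most $r$ rows. This is automatic in type C. In type A, the $\fsl(k)$-factors of $U^\tp$ and $U'^\tp$ are dual to each other, so $\nu_{r+1}=\nu'_{r+1}=:c$. Comparing the actions of the center of $\fl_0$ gives
\[
|\Lambda|+rc=\sum_{i\leq r}(\nu_i+\nu_i')\geq2rc .
\]
In our list $|\Lambda|<r$, except for $r=2$ and $\Lambda=(2)$. In that case $c=1$ would force $\fsl(2)$ to act trivially on both tops, which is impossible. Thus $c=0$, as claimed.

The Littlewood--Richardson rule for $\gl(r)$ now gives $\nu,\nu'\subset\Lambda$ and $|\nu|+|\nu'|=|\Lambda|$. This yields the last column in rows two to six. It also shows that $\fb$ is a sum of standard modules when $\fl=\fsl(r+k)$ and $V=S^2\C^2$ or $\Lambda^2\C^4$.

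For $\so(n+2)$ with $\fl_{-1}=\C^n$, the level is the first coordinate of the highest weight. It is $1$ for the adjoint module, and it is $\frac12$ exactly for the spin modules. This gives the first row.

For $\so(10)$, for $\mathrm E_6$, and for $\so(2r)$ with $V=\C^r$, the level of $\fa$ is the least positive level. It equals $\frac12$, $\frac23$ and $\frac12$ respectively. So $\fb=0$ in these cases. For $\so(2r)$ with $\fa$ half-spin, one of $U$, $U'$ has half-integral weights. Its level is then at least $\frac{r-2}4$, which is the level of $\fa$. Again $\fb=0$, and we get the last row.

Five pairs remain that are not in Table \ref{tab3}. For $\fsl(r+k)$ with $V=S^2\C^2$ or $\Lambda^2\C^4$, for $\so(10)$, and for $\mathrm E_6$, the algebra $\m$ is of spinor type with respect to $\so(V)\subset\fl_0$. So it falls under (1) by Theorem \ref{spin}. For $\so(2n)$ with $V=\C^n$, it is the negative part of $(\mathrm D_{n+1};\alpha_1,\alpha_{n+1})$.
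\end{proof}

\begin{remark}
The families in Theorem \ref{any} overlap. By (F3), a real algebra has $[\g_1,V]\neq0$ exactly when its complexification does, but we have not listed the real forms of the algebras in Table \ref{tab3}. For non-regular $\m$ we also do not evaluate the Cartan prolongations $\h_p$, and we do not classify the algebras of infinite type.
\end{remark}

\end{document}
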